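\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\FED}{\textsc{Fast\-Efficient\-Delivery}\xspace}
\newcommand{\CD}{\textsc{Combined\-Delivery}\xspace}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Near-optimal trade-offs between time and energy\\ in collective delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how $k$ mobile agents, each with its own velocity and rate of energy consumption, should relay one package between two nodes of an undirected graph. A schedule is judged by its \emph{delivery time} $\T$ and its \emph{energy consumption} $\E$. Bärtschi, Graf and Mihalák gave a $3$-approximation for minimizing $\epsilon\T+(1-\epsilon)\E$. They asked whether this problem has a PTAS, and whether $(\T,\E)$ can be minimized lexicographically in polynomial time on trees.

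We answer both questions. Given any deadline and energy budget that can be met together, we compute in time $(1/\delta)^{\bigO(1/\delta)}$ times a fixed polynomial a schedule that exceeds each by a factor of at most $1+\delta$. This yields an efficient PTAS for the convex combination on all graphs. Unless $\mathrm{P}=\mathrm{NP}$, there is no FPTAS, and the deadline cannot be met exactly even if the budget may be exceeded by an exponential factor. Finally, the lexicographic problem and the convex combination are both NP-hard on trees with a single branching node.
\end{abstract}

\section{Introduction}

A fleet of delivery robots rarely consists of identical machines. Some are fast, some are economical, and they start in different places. It can therefore pay to pass a package from one robot to the next. If only time matters, the package should move on to ever faster robots, and if only energy matters, to ever more economical ones. These orders lead to polynomial-time algorithms~\cite{STACS17,BGM,CEP}. If both matter, a good schedule may alternate many times between fast and economical robots, and an algorithm has to remember which of them it has already used.

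In this paper we show that, up to a small loss in both objectives, very little has to be remembered.

\paragraph{Our model.}
We use the model of Bärtschi, Graf and Mihalák~\cite{BGM}. An instance $I$ consists of a connected undirected graph $G=(V,E)$ with $n$ nodes and positive edge lengths, two nodes $s\neq t$, and $k$ agents. Edges are continuous segments, and $d_G$ is the distance between points of $G$. Agent $u$ starts at time $0$ on a node $p_u$. It has a \emph{velocity} $\upsilon_u\in(0,\infty]$ and a \emph{weight} $\omega_u\in[0,\infty)$: moving a distance $\ell$, with or without the package, takes it time $\ell/\upsilon_u$ and energy $\omega_u\ell$. All finite numbers are rational, and $|I|$ is the encoding length.

The package starts on $s$. It can be set down and picked up instantly at any point, also inside an edge. A \emph{schedule} moves the agents so that the package reaches $t$. We write $\T$ for the time at which this happens and $\E$ for the energy used by all agents together. Two problems of~\cite{BGM} involve both quantities:
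\begin{itemize}
\item \FED: among the schedules of minimum $\T$, find one of minimum $\E$.
\item \CD: given $\epsilon\in(0,1)$, find a schedule of minimum $\epsilon\T+(1-\epsilon)\E$.
\end{itemize}
That paper solves \FED on paths and approximates \CD within a factor of $3$. It closes with two open questions: the complexity of \FED on trees, and the existence of a PTAS for \CD.

\paragraph{Our contribution.}
In Section~\ref{sec:few} we prove that every schedule is matched, within a factor of $1+\delta$ in both $\T$ and $\E$, by a schedule with $\poly(1/\delta)$ agents. Moreover, only $\bigO(1/\delta)$ of these agents walk much farther to the package than they carry it. In Section~\ref{sec:alg} we use this structure to approximate any feasible pair of a deadline and an energy budget, deterministically and in time $(1/\delta)^{\bigO(1/\delta)}\poly(|I|)$ (Theorem~\ref{thm:main}). This improves the ratio for \CD from $3$ to $1+\delta$, with no restriction on the graph, the velocities or the weights (Theorem~\ref{thm:eptas}).

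In Section~\ref{sec:hard} we show that both problems are NP-hard on trees that have one node of degree three and none of higher degree (Theorem~\ref{thm:tree}). We then prove two limits of our algorithm, which already hold on planar graphs unless $\mathrm{P}=\mathrm{NP}$. Its running time cannot be made polynomial in $1/\delta$ (Theorem~\ref{thm:nofptas}), and the slack in the deadline cannot be removed (Theorem~\ref{thm:deadline}). These proofs also close a gap in the planar NP-hardness proof of~\cite{BGM}, see Section~\ref{sec:planar}. Their details are in the appendix.

\paragraph{Comparison to related work.}
Polynomial-time algorithms are known for minimizing $\E$~\cite{STACS17}, for minimizing $(\E,\T)$ lexicographically~\cite{BT}, and for minimizing $\T$~\cite{BGM}. Carvalho, Erlebach and Papadopoulos~\cite{CEP} improved the running time for the last problem to $\bigO(kn\log n+k|E|)$. Later work treats one objective at a time in other settings: agents confined to subgraphs, for which minimizing $\T$ is NP-hard on paths~\cite{ELS,BHL}, several packages~\cite{ELZ}, and the Euclidean plane, where Huynh and Mitchell~\cite{HM} give one FPTAS for time and one for energy. To the best of our knowledge, the ratio $3$ for \CD had not been improved and the question on trees had remained open.

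We borrow several ideas. Erlebach, Luo and Spieksma~\cite{ELS} first allow copies of agents and then repair the schedule, as we do. Grids whose spacing depends on the agent appear in~\cite{HM}. The selection rule in Lemma~\ref{lem:few} is an instance of Blackwell's approachability strategy~\cite{Blackwell}, Lemma~\ref{lem:thin} uses linear dependencies in the manner of Beck and Fiala~\cite{BF}, and the dynamic program is a variant of color-coding~\cite{AYZ}.

\section{Preliminaries}

The \emph{pace} of agent $u$ is $a_u=1/\upsilon_u$. We put $f_u=(a_u,\omega_u)$ and $c_u=a_u+\omega_u$. An agent with $c_u=0$ delivers the package at once and for free, so we assume $c_u>0$. Inequalities between vectors are meant in each coordinate, and $\one=(1,1)$.

By~\cite[Section~2]{BGM}, both problems have optimum solutions, and every schedule can be turned into one in which no agent carries the package twice, without increasing $\T$ or $\E$. We thus regard a schedule as a sequence of \emph{legs} $1,\dots,N$ with distinct agents, and we give each agent the index of its leg. Agent $i$ \emph{approaches} its pick-up point on a shortest path, of length $d_i$, and carries the package along a walk of length $\ell_i>0$. We unroll the trajectory of the package into an interval $[0,L]$ in which leg $i$ occupies $[x_i,x_{i+1}]$. A leg starts as soon as its agent and the package are both present. Hence
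\begin{equation}\label{eq:TE}
\T=\max_i\Bigl(a_id_i+\sum_{j\ge i}a_j\ell_j\Bigr),\qquad \E=\sum_i\omega_i(d_i+\ell_i).
\end{equation}
We call $a_i\ell_i$ and $\omega_i\ell_i$ the \emph{carrying} time and energy of leg $i$, and $a_id_i$ and $\omega_id_i$ its \emph{approach} time and energy.

Suppose that the legs have non-negative values with sum at most $C$, and let $\theta>0$. Then we can cut the schedule into at most $2C/\theta+1$ \emph{blocks} of consecutive legs, each of which is a single leg or has total value at most $\theta$. Indeed, if the blocks are chosen greedily, any two consecutive ones have total value greater than $\theta$.

In Sections~\ref{sec:few} and~\ref{sec:alg}, up to Theorem~\ref{thm:main}, we assume that $1/\delta$ is an integer larger than a suitable absolute constant. All constants hidden by $\bigO(\cdot)$ are absolute.

\section{Reducing the number of agents}\label{sec:few}

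\subsection{A constant number of agents suffices}

The simplest way to get rid of an agent is to let its predecessor carry the package further. This may cost time or energy. We keep track of the accumulated excess in both and use it as a price vector for the next decisions.

\begin{lemma}\label{lem:few}
If there is a schedule with $\T,\E\le1$, then there is a schedule with $\T,\E\le1+17\delta$ and at most $\delta^{-6}$ legs.
\end{lemma}

\begin{proof}
Call $c_j\ell_j$ the \emph{cost} of leg $j$. The costs sum to at most $2$.

\emph{The first agent.} Let $h$ be the last leg with $c_hx_h\le\delta$; it exists since $x_1=0$. As in the $3$-approximation of~\cite{BGM}, we discard the earlier legs and send agent $h$ back to fetch the package from $s$. This adds at most $2\delta$ to $\T$ and to $\E$. For $j>h$ we have $c_j>\delta/x$ for all $x\in[x_j,x_{j+1}]$. Integration gives $2\ge\delta\ln(L/x_{h+1})$. Since $c_hx_{h+1}\le\delta+2\le3$, we get
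\begin{equation}\label{eq:range}
c_j\ \ge\ \delta/L\ \ge\ \tfrac{\delta}{3}\,e^{-2/\delta}\,c_h\qquad\text{for all }j>h.
\end{equation}

\emph{The selection rule.} Cut the legs after $h$ into $B=\bigO(\delta^{-4})$ blocks, each a single leg or of cost at most $\delta^4$. We scan these legs in order and maintain a \emph{carrier}, initially $h$. Each leg $j$ is either \emph{kept}, which makes $j$ the carrier, or \emph{absorbed}, which means that the carrier also covers $[x_j,x_{j+1}]$. Let $\kappa(j)$ be the agent that ends up covering this interval.

We also maintain a vector $X\ge0$, initially $0$. At the start of a block, choose $\lambda\ge0$ with $\lambda_1+\lambda_2=1$ such that $X$ is a multiple of $\lambda$. For the legs $j$ of the block put
\[
g_j=\langle\lambda,f_j\rangle+\delta c_j\ \in\ [\delta c_j,\,2c_j].
\]
The carrier $i$ absorbs leg $j$ if and only if
\begin{itemize}
\item[a)] $i$ lies before the current block and $c_i\le\delta c_j$, or
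\item[b)] $i$ lies in the current block and $g_i\le(1+\delta)g_j$.
\end{itemize}
Let $y_j=(f_{\kappa(j)}-f_j-3\delta c_j\one)\,\ell_j$, and let $Y$ be the sum of the $y_j$ over the block. At the end of the block we replace $X$ by the coordinate-wise maximum of $X+Y$ and $0$.

\emph{Time and energy.} If $j$ is kept or absorbed by rule a), then $y_j\le0$. If it is absorbed by rule b), then $\langle\lambda,f_i\rangle\le g_i\le\langle\lambda,f_j\rangle+3\delta c_j$ and $c_i\le g_i/\delta\le4c_j/\delta$. In all cases,
\[
\langle\lambda,y_j\rangle\le0\qquad\text{and}\qquad\|y_j\|_\infty\le4c_j\ell_j/\delta .
\]
Rule b) never applies in a block with a single leg, so such a block does not increase $\|X\|_2$. Any other block has some cost $C\le\delta^4$. As $\langle X,Y\rangle\le0$, it increases $\|X\|_2^2$ by at most $\|Y\|_2^2\le32C^2/\delta^2\le32\delta^2C$. So in the end $\|X\|_2\le8\delta$.

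The final $X$ is at least the sum of the vectors $Y$ over any suffix of the blocks, and a proper part of a block contributes at most $4\delta^3\one$. For every $i>h$ we therefore have
\[
\sum_{j\ge i}(f_{\kappa(j)}-f_j)\,\ell_j\ \le\ (8\delta+4\delta^3+6\delta)\one\ \le\ 15\delta\one .
\]
The kept agents have their old pick-up points. By~\eqref{eq:TE}, the scan adds at most $15\delta$ to $\T$ and to $\E$.

\emph{The number of legs.} Consider a block in which $r\ge1$ legs are kept. The first of them increases the $c$-value of the carrier by a factor of at most $1/\delta$. Each further one divides its $g$-value by at least $1+\delta$. Over the whole block, the $c$-value is thus multiplied by at most $2\delta^{-2}(1+\delta)^{-(r-1)}$. Taking the product over all such blocks and using~\eqref{eq:range} gives
\[
(1+\delta)^{\sum(r-1)}\ \le\ (2\delta^{-2})^{B}\cdot\tfrac3\delta\,e^{2/\delta}.
\]
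Hence $\bigO(\delta^{-5}\log(1/\delta))$ legs remain, which is at most $\delta^{-6}$ for small $\delta$.
\end{proof}

\subsection{Few agents come from far away}

To obtain an exponent that is almost linear in $1/\delta$ we need more structure. Put $K=\lceil48\,\delta^{-1/2}\ln(1/\delta)\rceil$ and call leg $i$ \emph{far} if $d_i>K\ell_i$. Moving the pick-up point of a far leg by about $\ell_i$ hardly changes its approach energy. The next lemma uses such moves to eliminate agents while preserving the carrying time and energy exactly.

\begin{lemma}\label{lem:thin}
Consider a schedule with $N$ legs and $\T\le2$, and a set $F$ of its agents with total carrying energy $W$. There is a schedule on the same trajectory, using a subsequence of the agents, such that
\begin{enumerate}
\item[(i)] at most $1/\delta$ agents of $F$ remain, and all other remaining agents keep their pick-up points,
\item[(ii)] $\T$ grows by at most $640\delta$, and
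\item[(iii)] $\E$ grows by at most $8W\ln N-\Phi$, where $\Phi$ is the original approach energy of the discarded agents.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in rounds. Every round preserves the total carrying time, the total carrying energy and the carrying energy of $F$. Suppose that $m>1/\delta\ge80$ agents of $F$ are left. Put $\theta=80/m$ and cut the schedule into at most $m/20+1\le m/16$ blocks, each a single leg or of carrying time at most $\theta$.

Within a block, pair the first agent of $F$ with the second, the third with the fourth, and so on. Call the later agent of each pair \emph{flexible} and all other agents of the block \emph{rigid}. Consider all ways to divide the interval of the block among a subsequence of its agents such that
\begin{itemize}
\item rigid agents keep their pick-up points and flexible agents keep their drop-off points, and
\item the carrying time, the carrying energy and the carrying energy of $F$ in the block are unchanged.
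\end{itemize}
The current division qualifies. We replace it by one with the fewest agents.

This division has at most three handovers from a rigid to a flexible agent. Indeed, such handovers can be shifted independently without violating the first condition, and the second condition consists of three linear equations. With four of them, some non-zero shift would preserve both conditions. We could follow it until a leg has length zero and discard that leg.

If both agents of a pair remain, then the flexible one is directly preceded by a rigid agent. This happens for at most three pairs. So of $r$ agents of $F$ in a block, at most $r/2+4$ remain. In total, at most $m/2+4m/16=3m/4$ remain after the round.

Blocks with a single leg do not change. In the other blocks, a flexible agent whose leg changes its length from $\ell_i$ to $\ell_i'$ moves its pick-up point by at most $\max\{\ell_i,\ell_i'\}$. Its approach time thus grows by at most $\theta$, and the increases in approach energy sum to at most $2W$. For every remaining agent, the carrying time from its pick-up to the end of the schedule grows by at most $\theta$. By~\eqref{eq:TE}, the round adds at most $2\theta=160/m$ to $\T$.

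The values of $m$ exceed $1/\delta$ and fall by a factor of at least $4/3$ per round. Summing the geometric series gives (ii). There are at most $\log_{4/3}N\le4\ln N$ rounds, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:structure}
If there is a schedule with $\T,\E\le1$, then there is a schedule with $\T,\E\le1+\bigO(\delta)$ that has at most $\delta^{-6}$ legs, at most $3/\delta$ of which are far.
\end{lemma}

\begin{proof}
Take the schedule of Lemma~\ref{lem:few}. Let $F_0$ be the agents of its far legs. If $|F_0|\le1/\delta$ we are done. Otherwise obtain $F_1$ from $F_0$ by removing the $1/\delta$ agents of largest approach energy. Let $\Phi_q$ be the total approach energy of $F_q$. The carrying energy $W$ of $F_q$ is at most $\Phi_q/K$, so $8W\ln N\le\sqrt\delta\,\Phi_q$.

If $\Phi_1\ge\sqrt\delta\,\Phi_0$, we apply Lemma~\ref{lem:thin} with $F=F_0$. The discarded agents had approach energy at least $\Phi_1$, so $\E$ does not grow. Otherwise we apply it with $F=F_1$, and $\E$ grows by at most $\sqrt\delta\,\Phi_1\le\delta\Phi_0\le2\delta$.

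A remaining agent outside $F$ keeps its pick-up point, and its leg can only have become shorter if its new successor is in $F$. Every far leg of the new schedule therefore belongs to a remaining agent of $F$, to the predecessor of such an agent, or to an agent of $F_0\setminus F$. Each of these groups has at most $1/\delta$ members.
\end{proof}

\section{Approximating time and energy simultaneously}\label{sec:alg}

\paragraph{Towards a dynamic program.}
We build a schedule leg by leg and record the time and energy spent so far in a two-dimensional \emph{clock}. The difficulty is that the same agent $u$ may be chosen for two legs $i<j$. This is harmless if the clock advances by at least $2(d_i+d_j)f_u$ between the two pick-ups, because $u$ can then carry the package itself from the first pick-up point via $p_u$ to the second. So each leg only has to reserve its agent for a range of clock values around its pick-up. For the schedule of Lemma~\ref{lem:structure}, only $\bigO(1/\delta)$ reservations are in force at once.

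\paragraph{Points, colors and tickets.}
Let $\eta=\delta^7$ and $\Gamma=\{\eta,2\eta,\dots,5\}^2$. Let $Q$ consist of all nodes and, for each agent $u$, each edge and each endpoint $v$ of that edge, the points of the edge at distance $j\eta/c_u$ from $v$ along the edge, for integers $0\le j\le4/\eta$. Then $|Q|=\bigO(k|E|/\eta)$.

Number the agents $1,\dots,k$ and fix a prime $P\in(k,2k]$. For $1\le\alpha<P$ consider the coloring $\chi(u)=(\alpha u\bmod P)\bmod\delta^{-12}$. Fredman, Komlós and Szemerédi~\cite{FKS} showed that on every set of at most $\delta^{-6}$ agents, one of these maps is injective. We run what follows for each of them.

A \emph{ticket} consists of a color, a center $z\in\Gamma$ and a radius $R\in\Gamma$. At a clock value $y\in\Gamma$, the ticket is \emph{pending} if $y\le z-R$, \emph{expired} if $y\ge z+R$, and \emph{open} otherwise. A \emph{register} is a set of at most $D$ tickets with pairwise different colors. The number $D=\bigO(1/\delta)$ is fixed in the proof of Lemma~\ref{lem:complete}.

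\paragraph{Dynamic program.}
We define a directed graph $H$ whose nodes are the triples $(q,z,A)$ of a point $q\in Q$, a clock $z=(\tau,e)\in\Gamma$ and a register $A$. There is an arc from $(q,z,A)$ to $(q',z',A')$, where $z'=(\tau',e')$, if some agent $u$ and some register $B$ satisfy the following with $d=d_G(p_u,q)$ and $\ell=d_G(q,q')$:
\begin{enumerate}
\item[(A1)] $\tau\ge a_ud$, \ $\tau'\ge\tau+a_u\ell$, \ $e'\ge e+\omega_u(d+\ell)$, \ and $e'>e$.
\item[(A2)] $B$ contains a ticket with color $\chi(u)$, center $z$ and radius $R\ge2d\,f_u$.
\item[(A3)] $A$ and $A'$ are the sets of tickets of $B$ that are open at $z$ and at $z'$, respectively.
\end{enumerate}
A \emph{delivery path} is a path in $H$ from a node with point $s$ to a node with point $t$.

\begin{lemma}\label{lem:sound}
From a delivery path with final clock $(\tau,e)$ one can compute a schedule with $\T\le\tau$ and $\E\le e$.
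\end{lemma}

\begin{proof}
Let $(q_i,z_i,A_i)$ be the nodes of the path. Let arc $i$ be witnessed by the agent $u_i$, the distances $d_i,\ell_i$, the register $B_i$ and the ticket $\vartheta_i\in B_i$ of radius $R_i$. The clocks are non-decreasing and distinct, so the tickets $\vartheta_i$ are distinct. We claim that
\begin{equation}\label{eq:apart}
z_j-z_i\ \ge\ R_i+R_j\qquad\text{whenever $i<j$ and $u_i=u_j$.}
\end{equation}
The ticket $\vartheta_i$ is not pending at any $z_l$ with $l\ge i$. By (A3) and induction, it lies in $B_l$ for every $l\ge i$ such that it is not expired at $z_l$. In the same way, $\vartheta_j$ lies in $B_l$ for every $l\le j$ such that it is not pending at $z_{l+1}$. Take the largest $l\in[i,j]$ for which $\vartheta_i$ is not expired at $z_l$. Then $\vartheta_i\in B_l$. The two tickets have the same color, so $\vartheta_j\notin B_l$. It follows that $l<j$ and that $\vartheta_j$ is pending at $z_{l+1}$, where $\vartheta_i$ is expired. Thus $z_i+R_i\le z_{l+1}\le z_j-R_j$, which proves~\eqref{eq:apart}.

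In this situation we can replace the arcs $i,\dots,j$ by one leg in which $u=u_i$ carries the package from $q_i$ to $q_{j+1}$. This leg has approach distance $d_i$ and length at most $d_i+d_j+\ell_j$. By~\eqref{eq:apart}, (A1) and (A2),
\[
z_{j+1}-z_i\ \ge\ (2d_i+2d_j+\ell_j)\,f_u ,
\]
so the new leg satisfies (A1) with the clocks $z_i$ and $z_{j+1}$. We merge in this way from the first arc to the last arc with the same agent, and continue behind it. The resulting legs have distinct agents and all satisfy (A1). After dropping legs of length zero, \eqref{eq:TE} gives the claimed bounds.
\end{proof}

\begin{lemma}\label{lem:complete}
If there is a schedule with $\T,\E\le1$, then for one of the colorings there is a delivery path whose final clock is at most $(1+\bigO(\delta))\one$.
\end{lemma}

\begin{proof}
Take the schedule of Lemma~\ref{lem:structure}, with $N$ legs, and a coloring that is injective on its agents. We have $\T,\E\le2$, so agent $i$ travels a distance of at most $4/c_i$.

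\emph{Points.} Consider a handover inside an edge, and let $u$ be the one of its two agents with larger $c_u$. This agent entered the edge through an endpoint, so there is a point of $Q$ within distance $\eta/c_u$ of the handover. Moving all handovers to such points increases each $d_i$ by at most $\eta/c_i$ and each $\ell_i$ by at most $2\eta/c_i$. Below, $d_i$ and $\ell_i$ denote the values before this move.

\emph{Clocks and tickets.} Let $z_i^*$ consist of the time at which leg $i$ starts and the energy used by the agents $1,\dots,i-1$, both before the move, and let $z^*_{N+1}=(\T,\E)$. Write $\lceil\cdot\rceil_\eta$ for rounding up to multiples of $\eta$, and put
\[
z_i=\lceil z_i^*\rceil_\eta+4i\eta\one,\qquad R_i=\lceil2d_if_i\rceil_\eta+2\eta\one .
\]
These vectors lie in $\Gamma$, and $z_{N+1}\le(1+\bigO(\delta))\one$ because $N\eta\le\delta$. We have $z_i\ge z_i^*+\eta\one$ and $z_{i+1}-z_i\ge z^*_{i+1}-z_i^*+3\eta\one$, so (A1) holds for the moved points.

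Let $\vartheta_i$ be the ticket with the color of agent $i$, center $z_i$ and radius $R_i$. Let $A_j$ be the set of those $\vartheta_i$ that are open at $z_j$. Let $B_j$ be the set of those that are neither expired at $z_j$ nor pending at $z_{j+1}$. Then $B_j$ contains $\vartheta_j$, $A_j$ and $A_{j+1}$, and so (A2) and (A3) hold.

\emph{Size of the registers.} It remains to bound $|B_j|$. Far legs contribute at most $3/\delta$ tickets. Every other leg $i$ satisfies
\[
R_i\ \le\ 2K\ell_if_i+3\eta\one\ \le\ 2K(z_{i+1}-z_i).
\]
Suppose that such a leg has $i<j$ and $\vartheta_i\in B_j$. In one of the two coordinates we then have $z_j-z_i<2K(z_{i+1}-z_i)$, and hence $z_j-z_{i+1}<(1-\frac1{2K})(z_j-z_i)$. As $i$ runs from $1$ to $j-1$, each coordinate of $z_j-z_i$ decreases and stays within $[\eta,5]$. So there are only $\bigO(K\log(1/\eta))$ such legs.

Likewise, if $i>j$ and $\vartheta_i\in B_j$, then $z_{i+1}-z_{j+1}>(1+\frac1{2K})(z_i-z_{j+1})$ in one coordinate. This too happens only $\bigO(K\log(1/\eta))$ times. Altogether $|B_j|\le3/\delta+\bigO(\delta^{-1/2}\log^2(1/\delta))$, which is at most $D$ if we take $D$ to be a large enough constant times $1/\delta$.
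\end{proof}

\begin{theorem}\label{thm:main}
Given an instance $I$, numbers $\T_0,\E_0>0$ and $\delta\in(0,\frac12]$, a deterministic algorithm with running time $(1/\delta)^{\bigO(1/\delta)}\poly(|I|)$ either finds a schedule with $\T\le(1+\delta)\T_0$ and $\E\le(1+\delta)\E_0$, or correctly reports that no schedule has $\T\le\T_0$ and $\E\le\E_0$. Here $|I|$ includes the encoding of $\T_0$ and $\E_0$.
\end{theorem}

\begin{proof}
Dividing all paces by $\T_0$ and all weights by $\E_0$ gives $\T_0=\E_0=1$. There are $\poly(1/\delta)$ tickets and hence $(1/\delta)^{\bigO(1/\delta)}$ registers. So for each of the fewer than $2k$ colorings we can build $H$ within the stated time, and find by graph search a delivery path that minimizes the larger coordinate of its final clock. Lemmas~\ref{lem:sound} and~\ref{lem:complete} give the claim with $1+\bigO(\delta)$ in place of $1+\delta$. We run the algorithm with $\delta$ decreased by a suitable constant factor.
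\end{proof}

\begin{theorem}\label{thm:eptas}
For every $\delta\in(0,\frac12]$, \CD can be approximated within a factor of $1+\delta$ in time $(1/\delta)^{\bigO(1/\delta)}\poly(|I|)$, also if $\epsilon$ is part of the input.
\end{theorem}

\begin{proof}
The best schedule with a single agent has a value $U$ with $\OPT\le U\le3\,\OPT$~\cite[Section~5]{BGM}. We apply Theorem~\ref{thm:main} to all pairs $(\T_0,\E_0)$ for which $\epsilon\T_0$ and $(1-\epsilon)\E_0$ lie in $\{j\delta U:1\le j\le\lceil1/\delta\rceil\}$, and return the best schedule found. One of these pairs is met by an optimum schedule and has $\epsilon\T_0+(1-\epsilon)\E_0\le\OPT+2\delta U$. The result therefore has value at most $(1+\delta)(1+6\delta)\OPT$, and we rescale $\delta$.
\end{proof}

\section{Hardness of combining the two objectives}\label{sec:hard}

Fix a rational $\epsilon\in(0,1)$. If we divide all paces by $\epsilon$ and all weights by $1-\epsilon$, the objective of \CD becomes the sum $\T+\E$ of the original instance. It thus suffices to prove hardness for this sum.

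As in~\cite{BGM}, we impose a deadline by means of one very fast agent. In all our instances, this \emph{final agent} has pace $\frac14$ and weight less than $\frac14$, and all other agents have pace at least $\frac12$. Its starting node $p$ and the target $t$ are leaves with a common neighbor $b$. We put $\Lambda=d_G(b,t)$ and $\T^*=d_G(p,t)/4$. A schedule is \emph{normal} if its trajectory is a simple path and its last leg is a shortest path that contains the edge $\{b,t\}$ and belongs to the final agent. Normal schedules have $\T\ge\T^*$.

\begin{lemma}\label{lem:normal}
If some schedule has $\T+\E<\Lambda/2$, then both the sum $\T+\E$ and the lexicographic objective $(\T,\E)$ have a normal optimum.
\end{lemma}

\begin{proof}
Every optimum uses the final agent, since otherwise $\T\ge\Lambda/2$. If legs of total length $\ell>0$ came after it, the final agent could take them over. This would save time at least $\ell/4$ and cost energy less than $\ell/4$, improving both objectives. So the final agent is last in every optimum.

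None of the following changes increases $\T$ or $\E$. We route the last leg along a shortest path. We cut out closed subwalks of the trajectory by letting the package wait. Finally, if the last leg starts inside $\{b,t\}$, we leave the package at $b$, where the final agent passes anyway.
\end{proof}

\subsection{NP-hardness on trees}

We reduce from the NP-complete problem \textsc{Partition}~\cite{GJ}, scaled as follows: given positive rationals $\sigma_1,\dots,\sigma_r$ with sum $\frac12$, is there a set $J$ with $\sigma(J):=\sum_{i\in J}\sigma_i=\frac14$?

Take a path with nodes $s=0,1,\dots,2r=b$ and edges of length $1$. Attach $t$ to $b$ at distance $\Lambda=40r$, and $p$ at distance $4\Delta$, where $\Delta=2r-\frac14$. The final agent has weight $\frac3{20}$ and can reach $b$ at time $\Delta$. For $i=1,\dots,r$ let $w_i=2-i/r$, and place
\begin{itemize}
\item a \emph{regular} agent of pace $1$ and weight $w_i/20$ on node $2i-2$, and
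\item an \emph{express} agent of pace $1-\sigma_i$ and weight $(w_i+\sigma_i)/20$ on node $2i-1$.
\end{itemize}
For a set $J$, let $S_J$ be the following schedule. The $i$th regular agent carries the package from $2i-2$ to $2i$, except that for $i\in J$ the express agent takes over at $2i-1$. The final agent picks it up at $b$. In $S_J$ the package reaches $b$ at time $2r-\sigma(J)$.

\begin{theorem}\label{thm:tree}
\FED and, for every fixed rational $\epsilon\in(0,1)$, \CD are NP-hard on trees with one node of degree three and no node of higher degree.
\end{theorem}

\begin{proof}
Using only the agent on $s$ and the final agent, with a handover at $b$, gives $\T=12r$ and $\E\le7.4r$. So Lemma~\ref{lem:normal} applies. Consider a normal schedule. We have
\[
\T+20\E\ \ge\ \sum_j\bigl((a_j+20\omega_j)\ell_j+20\omega_jd_j\bigr),
\]
with equality exactly if the package never waits. Both agents of item $i$ have $a+20\omega=1+w_i$ and $20\omega\ge1$. Define $\gamma(x)=1+w_i$ for $x\in(2i-2,2i]$. This step function takes values in $[2,3)$ and decreases strictly from item to item.

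We claim that the term of an agent of item $i$ is at least the integral of $\gamma$ over its leg, with equality only if the leg starts at the agent's own node and ends no later than at $2i$. This is clear if the leg lies in $[2i-2,2r]$. If it starts a distance $z>0$ before $2i-2$, then its carrying term falls short of the integral by less than $z$, while its approach term is at least $z$. This proves the claim. The final agent has $a+20\omega=\frac{13}4>\gamma$ and an approach term of at least $12\Delta$. Hence
\[
\T+20\E\ \ge\ Z:=\sum_{i=1}^r2(1+w_i)+\tfrac{13}4\Lambda+12\Delta ,
\]
with equality exactly for those schedules $S_J$ in which the package never waits. Such a schedule has $\T=\T^*$ if and only if $2r-\sigma(J)=\Delta$, that is, $\sigma(J)=\frac14$.

So a normal schedule with both $\T=\T^*$ and $\T+20\E=Z$ exists if and only if the \textsc{Partition} instance has a solution. Since $\T+\E=\frac{19}{20}\T+\frac1{20}(\T+20\E)$, this is the case exactly if the minimum of $\T+\E$ is $(19\T^*+Z)/20$. Moreover, the minimum delivery time is always $\T^*$, attained by $S_{\{1,\dots,r\}}$. So it is also the case exactly if the optimum of \FED has $\E=(Z-\T^*)/20$.
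\end{proof}

\subsection{Inapproximability on planar graphs}\label{sec:planar}

Our reduction from satisfiability follows the layout of~\cite{BGM}. The package takes one of two branches for each variable. On its way it alternates between fast agents, which consume energy, and slow agents, which do not. A clause supplies slow agents for all but one of its literals, so a violated clause causes a delay.

The reduction in~\cite[Appendix~B]{BGM} gives all fast agents the same weight, and then such a delay can be made up later at no extra cost. In the notation used there, the slow agent on $s$ can bring the package to the last fast agent. That agent carries it a distance of $2xy$ and catches up with the last slow agent at time $16x^2y^2-2xy-1$. This gives the target values $\T=32x^2y^2$ and $\E=2xy$ whether or not the formula is satisfiable. We avoid this by letting the weights increase along the route. Linear growth gives the first of the following theorems and exponential growth the second. They imply the hardness statements of~\cite{BGM} and are proved in Appendix~\ref{app}.

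\begin{theorem}\label{thm:nofptas}
Fix a rational $\epsilon\in(0,1)$. Unless $\mathrm{P}=\mathrm{NP}$, \CD has no FPTAS, even on planar graphs with three different velocities. Moreover, an approximation scheme for general graphs with running time $h(1/\delta)\poly(|I|)$, where $h$ is non-decreasing, decides \textsc{3SAT} with $m$ clauses in time $h(m\polylog m)\poly(m)$.
\end{theorem}

\begin{theorem}\label{thm:deadline}
For every integer constant $c\ge1$ it is NP-hard, even on planar graphs, to find a fastest schedule whose energy is within a factor of $2^{n^c}$ of the minimum over all fastest schedules.
\end{theorem}

\section{Discussion}

\CD has an efficient PTAS and, unless $\mathrm{P}=\mathrm{NP}$, no FPTAS. We have not determined the exact dependence on $\delta$. By Theorem~\ref{thm:nofptas}, replacing our factor $(1/\delta)^{\bigO(1/\delta)}$ by $2^{\bigO(\delta^{-\alpha})}$ with $\alpha<1$ would solve \textsc{3SAT} in time $2^{\bigO(m^\beta)}$ for every $\beta>\alpha$. We state this as a reduction and do not assume the Exponential Time Hypothesis, which recent manuscripts claim to refute (see~\cite{AfterETH}). We do not know whether $2^{\bigO(1/\delta)}$ is attainable.

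Two further questions remain. Theorem~\ref{thm:deadline} shows that the deadline in Theorem~\ref{thm:main} has to be relaxed, but it may be possible to respect the energy budget exactly. And our reduction for trees uses large numbers, so it leaves room for an FPTAS on trees.

\appendix
\section{Inapproximability on planar graphs}\label{app}

Let $\varphi$ be a formula in conjunctive normal form with one to three literals per clause. Number the occurrences of literals $1,\dots,N-1$ so that those of each variable are consecutive. Put $\pi_j=20N+5j$ for $1\le j\le N$.

\paragraph{Delivery graph.}
We first build a \emph{track} from $s$ to $b$. Each of its points has a \emph{position}, from $0$ at $s$ to $\pi_N=25N$ at $b$, and edge lengths are differences of positions. For a variable with occurrences $j,\dots,j'$, the track splits at position $\pi_j-3$ into a \emph{true} and a \emph{false} branch, which meet again at position $\pi_{j'}+1$. Elsewhere it is a single path. The points at position $\pi_j$ are nodes, called the \emph{ports of index $j$}. There are two of them for $j<N$, and $b$ is the only port of index $N$.

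For every clause with $r$ literals we add a \emph{clause node} with $r-1$ leaves at distance $1$. Now consider occurrence $j$. Its port on the branch that makes the literal true gets a leaf at distance $\pi_j-j$. Its other port is joined to the node of its clause by an edge of length $\pi_j-j-1$. Finally, we attach $t$ and $p$ to $b$ at distances $\Lambda=200N$ and $96N$.

Edges between ports and clause nodes have length at least $20N$. So the distance between two points of the track is at least the difference of their positions, and an $s$-$b$-path through a clause node has length at least $60N$.

\paragraph{Agent placement.}
A \emph{slow} agent, of pace $1$ and weight $0$, starts on $s$ and on every other leaf except $t$ and $p$. Each point at a position $\pi_j-2$ is a node with a \emph{fast} agent of pace $\frac12$ and weight $\zeta(\pi_j-2)$, where $\zeta=1/(200N)$. The final agent has weight $0$. If an agent starts off the track and first enters it at a port of index $j$, then its earliest arrival time there is $\pi_j-j$.

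We have $\T^*=74N$, and we put $\E^*=2\zeta\sum_{j=1}^N(\pi_j-2)\le N/4$. The agent on $s$ and the final agent alone achieve $\T+\E=75N$, so Lemma~\ref{lem:normal} applies.

\paragraph{Planarity.}
Satisfiability remains NP-complete for formulas given with a plane drawing of the following kind~\cite{dBK}. The variables lie on a line, each clause has at most three literals, clauses drawn above the line have only positive literals, and clauses drawn below it have only negative ones. For such a formula we order the variables along the line, draw the false branches on top, and number the occurrences on each side of a variable from left to right. The delivery graph is then planar.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, there is a schedule with $\T=\T^*$ and $\E=\E^*$.
\end{lemma}

\begin{proof}
Route the package along the branches of a satisfying assignment. Every clause has a true literal, so we can send a different slow agent to each port of index $j<N$ on this route, arriving at time $\pi_j-j$. Let fast agents cover the intervals $[\pi_j-2,\pi_j]$, slow agents the rest of the track, and the final agent the edge $\{b,t\}$. The package reaches position $\pi_j$ at time $\pi_j-j$ and never waits.
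\end{proof}

Now consider any schedule whose trajectory is a simple path that follows the track from $s$ to $b$. Its branches define an assignment. Call an index $j<N$ \emph{missed} if no agent of the schedule first enters the track at the port of index $j$ that lies on the trajectory. If a clause with $r$ literals is violated, then all $r$ ports adjacent to it lie on the trajectory, and only its own $r-1$ agents can first enter there. So there are at least as many missed indices as violated clauses.

The \emph{lead} of the package on the track is its position minus the current time. It starts at $0$ and does not increase while the package waits or is carried by a slow agent. A fast agent increases it by half the distance carried.

\begin{lemma}\label{lem:no}
If every assignment violates at least $\nu$ clauses, then every schedule has $\T+\E\ge\T^*+\E^*+2\zeta\nu$.
\end{lemma}

\begin{proof}
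Take a normal schedule of minimum $\T+\E$; it has $\T\le75N$. Let $z$ be the distance from the last pick-up point to $b$. Then $\T\ge\T^*+z/2$, so $z\le2N$. The last pick-up happens by time $25N$, so the trajectory from $s$ to $b$ has length at most $50N+2N<60N$. It therefore follows the track, and at least $\nu$ indices are missed. Let $\mu_j=1$ if $j$ is missed and $\mu_j=0$ otherwise, and define
\[
\psi(v)=20N+\lceil v\rceil+\mu_{\lceil v\rceil}+4v\qquad\text{for }v\in(0,N].
\]
The integral of $\psi$ over $(j-1,j]$ is $\pi_j-2+\mu_j$, and $\psi\le26N$. Hence
\begin{equation}\label{eq:psi}
2\zeta\int_0^N\psi(v)\,dv\ \ge\ \E^*+2\zeta\nu\qquad\text{and}\qquad2\zeta\psi\le\tfrac25 .
\end{equation}

\emph{One pick-up.} Consider a pick-up by a slow agent or the final agent, at position $x$ and with lead $y>0$. The agent from $s$ cannot achieve a positive lead, so this agent first entered the track at some port, say of index $j$. We have $y\le j$: a slow agent cannot gain lead after entering, and the final agent picks up at $x\le\pi_N$. If $j$ is missed, the agent is slow and entered at distance at least $1$ from the trajectory. In any case, the pick-up time satisfies $x-y\ge\pi_j-j+\mu_j$. For every $v\in(0,y]$ we have $\lceil v\rceil\le j$, and so
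\begin{equation}\label{eq:pick}
x-4(y-v)\ =\ (x-y)-3y+4v\ \ge\ 20N+j+\mu_j+4v\ \ge\ \psi(v).
\end{equation}

\emph{The fast agents before it.} Consider the period from the preceding drop-off by a slow agent (or from time $0$) until this pick-up. Let $y_0$ be the lead at its start, and suppose that $g=y-\max\{y_0,0\}$ is positive. Then fast agents carry the package over all of $[\xi,x]$ in this period, where $\xi=x-2g$.

A fast agent that starts at position $\xi'$ and covers a part of length $\ell>0$ of this interval uses energy at least $\zeta\xi\ell$. This is clear if $\xi'\ge\xi$. Otherwise it travels a distance of at least $\ell+\xi-\xi'$, and $\xi'(\ell+\xi-\xi')\ge\xi\ell$ because $\xi'\ge20N\ge2g\ge\ell$. By~\eqref{eq:pick}, the fast agents of the period together use energy at least
\[
2\zeta g(x-2g)\ =\ 2\zeta\int_{y-g}^{y}\bigl(x-4(y-v)\bigr)\,dv\ \ge\ 2\zeta\int_{y-g}^y\psi(v)\,dv .
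\]

\emph{Summing up.} Let $Y\le N$ be the lead at the last pick-up. Until then, the lead increases only in the periods just considered, so their intervals $(y-g,y]$ cover $(0,Y]$. Different periods use different agents. With~\eqref{eq:psi} we get
\[
\E\ \ge\ \E^*+2\zeta\nu-\tfrac25(N-Y).
\]
This also holds for $Y\le0$, where the right-hand side is at most $0$. The last pick-up happens at time $25N-z-Y$, and the final agent cannot be there before time $24N+z/4$. Hence $z\le\frac45(N-Y)$, and
\[
\T\ =\ 25N-z-Y+\tfrac14(z+200N)\ =\ \T^*+(N-Y)-\tfrac34z\ \ge\ \T^*+\tfrac25(N-Y).
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofptas}]
We have $\T^*+\E^*<75N$ and $2\zeta\nu=\nu/(100N)$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a $(1+\delta)$-approximation with $\delta=\nu/(8000N^2)$ distinguishes satisfiable formulas from those in which every assignment violates at least $\nu\ge1$ clauses. With $\nu=1$ and planar formulas, an FPTAS would give $\mathrm{P}=\mathrm{NP}$.

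Dinur's PCP theorem~\cite{Dinur} maps a 3CNF formula with $m$ clauses in polynomial time to one with $m\polylog m$ clauses. Satisfiable formulas stay satisfiable, and for unsatisfiable ones every assignment violates a constant fraction of the new clauses. For the new formula we can take $\nu=\Omega(N)$, so that $1/\delta=\bigO(N)\le m\polylog m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deadline}]
We keep the planar graph, which has $n=\bigO(N)$ nodes, and change the numbers. Let $\rho=4N\cdot2^{n^c}+1$ and $\beta_j=\sum_{i=1}^j\rho^{-i}<1$, with $\beta_0=0$. The fast agents of index $j$ move from position $\pi_j-2$ to position $\pi_j-2\rho^{-j}$ and get weight $\rho^j$. We lengthen the edges through which agents enter the track, so that the earliest entry time at a port of index $j$ becomes $\pi_j-\beta_j$.

Lemma~\ref{lem:normal} still applies. The minimum delivery time is $\T^*=75N-\beta_N$, since the agent on $s$ and a fast agent of index $1$ can bring the package to $b$ before the final agent arrives. If $\varphi$ is satisfiable, the schedule of Lemma~\ref{lem:yes}, with fast agents covering the intervals $[\pi_j-2\rho^{-j},\pi_j]$, has $\T=\T^*$ and $\E=2N$. As $\rho/2>2^{n^c}\cdot2N$, it remains to show that $\varphi$ is satisfiable whenever a normal schedule has $\T=\T^*$ and $\E<\rho/2$.

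In such a schedule the final agent picks up the package at $b$ with lead $\beta_N$. The trajectory up to $b$ has length at most $50N$, so it follows the track. Suppose that an index $j$ is missed. Every fast agent moves a distance of less than $\frac12$, so the package passes position $\pi_j+\frac12$ with a slow agent. We claim that its lead there is at most $\beta_{j-1}$. This is clear if the agent started on $s$ or entered at an index below $j$. If it entered at index $j$, it did so on the other branch and has since walked at least $\frac32$, so the lead is at most $\beta_j-1<0$. If it entered at an index above $j$, the lead is negative as well.

Beyond this position, only fast agents of weight at least $\rho^{j+1}$ can carry the package. Together they move less than $\rho^{-j}/2$. The lead at $b$ is therefore less than $\beta_{j-1}+\rho^{-j}\le\beta_N$, a contradiction. So no index is missed, and the trajectory defines a satisfying assignment.
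\end{proof}

\end{document}
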